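\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The critical point of the Morningstar--Huse renormalisation group for many-body localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the critical behaviour of the Morningstar--Huse renormalisation group for the many-body localisation transition, for log-concave laws of thermal lengths and bare insulators close to the avalanche threshold. There is a unique critical point. At distance $\delta$ from it, the correlation length satisfies $\ln\xi\sim\log_2(1/\delta)\ln\ln(1/\delta)$. This proves a prediction of Morningstar, Huse and Imbrie and rules out Kosterlitz--Thouless scaling. Their predictions for the critical flow and for the order parameter fail. Thermal lengths do not follow a power law, but concentrate on scales $s_k$ with $s_{k+1}/s_k\sim2k$, with an exponential limit law, and the order parameter vanishes like $1/(4\log_2(1/\delta))$. The proof rests on a recursion for length distributions whose log-concave fixpoint is unique up to dilation, and attractive.
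\end{abstract}

\section{Introduction}

An isolated quantum spin chain with strong disorder may fail to thermalise. This phenomenon is called many-body localisation; see \cite{Imb,Huv} for its mathematical status. Localisation is expected to break down through \emph{avalanches}, in which a rare thermal region absorbs its insulating surroundings \cite{DH,THMD}. The resulting transition is out of reach of exact diagonalisation, and most of what is believed about its critical behaviour comes from strong-randomness renormalisation groups (RGs), reviewed in \cite{Huse}.

The first such RGs \cite{VHA,PVP,ZZDH} were interpreted in terms of a finite correlation length exponent. Goremykina, Vasseur and Serbyn \cite{GVS} and Dumitrescu et al.\ \cite{DGPSV} then argued for a transition of Kosterlitz--Thouless (KT) type. Morningstar and Huse \cite{MH} built the avalanche mechanism into an RG for independent thermal and insulating blocks. They found a KT-like flow and, at criticality, a power law for the lengths of thermal blocks. Let $x_\Lambda$ denote the distance of the insulating blocks from the avalanche threshold at cutoff $\Lambda$, and $\delta$ the distance of the initial data from criticality. KT scaling means that the order parameter $x_\infty$ and the correlation length $\xi$ satisfy $x_\infty\asymp\delta^{1/2}$ and $\ln\xi\asymp\delta^{-1/2}$.

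Morningstar, Huse and Imbrie \cite{MHI} proposed a different universality class, which has since been used as the reference theory, for example in \cite{SKVG}. Let $n_\Lambda$ be the number of thermal blocks per unit length. Their predictions, for the critical flow and for its neighbourhood respectively, are
\begin{gather}
x_\Lambda\sim\frac1{\ln\Lambda},\qquad \frac{\Lambda n_\Lambda}{x_\Lambda^2}\to1,\label{pred1}\\
x_\infty\sim\frac1{\log_2(1/\delta)\,\ln\ln(1/\delta)},\qquad \ln\xi\sim\log_2(1/\delta)\,\ln\ln(1/\delta).\label{pred2}
\end{gather}
The derivation is not rigorous. It replaces the decay rates of all insulating blocks by their average, and it assumes that $\Lambda n_\Lambda$ varies slowly on the critical flow. We know of no rigorous result on the critical behaviour of this RG.

In this paper we solve the problem for the original RG of \cite{MH}, with no averaging, when the bare value $x_0$ is small. Theorem \ref{main} shows that the prediction for $\xi$ is correct, so that the transition is not of KT type. It also shows that the other three predictions in \eqref{pred1}--\eqref{pred2} are false. Instead,
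\[
x_\Lambda\sim\frac{\ln\ln\Lambda}{4\ln\Lambda},\qquad x_\infty\sim\frac1{4\log_2(1/\delta)},
\]
and $\Lambda n_\Lambda/x_\Lambda^2$ oscillates for ever between $0$ and $4/e$. The critical chain consists of widely separated generations of thermal blocks, and the lengths within a generation are asymptotically exponential.

Let us compare our method with earlier work. The observation that long thermal blocks are produced at a rate equal to the square of the density of short ones is due to \cite{MHI}. We keep it in the form of a map $F$ on length distributions. The assumption of slow variation selects a power-law fixpoint of $F$, which has a continuum of unstable directions (Remark \ref{power}). Theorem \ref{fix} identifies an exponential fixpoint with a single unstable direction, and it is this one that the RG follows. Our reduction of the flow equations uses the exponential form of solution introduced by Fisher \cite{Fis}, which was applied to the deficits in \cite{MH}. Rigorous results on coalescence of shortest intervals \cite{GM,MNP,FMRT} rely on an exact linearisation, which we do not have here. We control the flow one generation at a time and tune one unstable direction, in the manner of Bleher and Sinai's work on hierarchical models \cite{BS}.

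The scope of the result is as follows. It concerns the RG, and not a quantum Hamiltonian. It requires $x_0$ to be small, which is the regime in which \eqref{pred1}--\eqref{pred2} were derived. We do not treat large $x_0$, and in particular we do not cover the initial data simulated in \cite{MH}.

The paper is organised as follows. Section \ref{prelim} defines the RG, reduces its flow equations and gives finite-scale criteria for the two phases. Section \ref{rec} proves uniqueness and attraction for the fixpoint of $F$. In Section \ref{crit} we state the main theorem and prove it by comparing the flow with the iterates of $F$.

\section{Preliminaries}\label{prelim}

We recall the model and collect the exact identities on which the analysis is based.

\subsection{Blocks, decimation rules and flow equations}

A chain is an alternating sequence of thermal blocks (T-blocks) and insulating blocks (I-blocks). A T-block has a length $\ell$. An I-block has a length $\ell^{\rm I}$ and a \emph{deficit} $d$, which is the length of the shortest T-block able to thermalise it. A cutoff $\Lambda$ increases from $0$, and the rules of \cite{MH} are the following.
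\begin{itemize}
\item When $\Lambda$ reaches the length of a T-block, this block and its two neighbours, of deficits $d_1$ and $d_2$, merge into an I-block of deficit $d_1-\Lambda+d_2$.
\item When $\Lambda$ reaches the deficit of an I-block, this block and its two neighbours merge into a T-block.
\end{itemize}
Lengths add in both cases. The rules preserve the independence of the blocks, so the RG is a closed system of equations for their laws. As in the physics literature, we take this system as its definition.

Let $\rho_\Lambda$ be the density of $\ell$ at cutoff $\Lambda$, and let $\iota_\Lambda(d,\dd y)\,\dd d$ be the joint law of $(d,\ell^{\rm I})$. Thus $\iota_\Lambda(d)$ is a finite measure on $[0,\infty)$, whose mass we denote by $|\iota_\Lambda(d)|$. Both vanish below the cutoff. For $\ell,d\ge\Lambda$,
\begin{align}
\partial_\Lambda\rho_\Lambda(\ell)&=\big(\rho_\Lambda(\Lambda)-|\iota_\Lambda(\Lambda)|\big)\rho_\Lambda(\ell)+\big(\rho_\Lambda*\rho_\Lambda*\iota_\Lambda(\Lambda)\big)(\ell),\label{flowT}\\
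\partial_\Lambda\iota_\Lambda(d)&=\big(|\iota_\Lambda(\Lambda)|-\rho_\Lambda(\Lambda)\big)\iota_\Lambda(d)+\rho_\Lambda(\Lambda)\int_\Lambda^d\iota_\Lambda(b)*\delta_\Lambda*\iota_\Lambda(d+\Lambda-b)\,\dd b.\label{flowI}
\end{align}
The equations are understood in integrated form, for locally bounded densities. Writing $\langle\cdot\rangle$ for means at cutoff $\Lambda$, the observables are
\[
n_\Lambda=\frac1{\langle\ell\rangle+\langle\ell^{\rm I}\rangle},\qquad f_\Lambda=n_\Lambda\langle\ell\rangle,\qquad x_\Lambda=\frac{\langle d\rangle}{\langle\ell^{\rm I}\rangle}.
\]
Here $f_\Lambda$ is the thermal fraction of the chain, and $x=0$ is the avalanche threshold.

\medskip\noindent\textbf{Assumption (A).} Initially, T-blocks have a law $\nu$ with a bounded density and a log-concave tail $\bar\nu(z)=\nu((z,\infty))$. Deficits are exponential with rate $p>0$, and $\ell^{\rm I}=d/x_0$ with $0<x_0\le1/16$.

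\medskip
This assumption is in force throughout. It allows exponential, shifted exponential and uniform laws $\nu$. The tuning parameter is $p$, the density of thermal blocks per unit of deficit.

\subsection{Reduction of the flow equations}

\begin{proposition}\label{reduce}
Equations \eqref{flowT}--\eqref{flowI} have a unique solution, which is global and continuous in $p$. Put
\[
u(\Lambda)=p\exp\Big(-\int_0^\Lambda\rho_\lambda(\lambda)\,\dd\lambda\Big),\qquad j=-u',\qquad r_\Lambda=u(\Lambda)\rho_\Lambda .
\]
Let $(L_\Lambda)_{\Lambda\ge0}$ be the increasing process with independent increments that starts at $0$, has drift $1/x_0$, and at time $\Lambda$ has jump intensity
\begin{equation}\label{Pi}
\Pi_\Lambda(\dd z)=\int_0^\Lambda j(\lambda)\,\bP(\lambda+L_\lambda\in\dd z)\,\dd\lambda .
\end{equation}
Write $\cL_\Lambda$ for the law of $L_\Lambda$, and $\Psi_\Lambda(t)=t/x_0+\int(1-e^{-tz})\Pi_\Lambda(\dd z)$. Then
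\begin{gather}
\int e^{-ty}\iota_\Lambda(d,\dd y)=u(\Lambda)\,\bE[e^{-tL_\Lambda}]\,e^{-(d-\Lambda)(u(\Lambda)+\Psi_\Lambda(t))},\label{ansatz}\\
\partial_\Lambda r_\Lambda=-u(\Lambda)r_\Lambda+r_\Lambda*r_\Lambda*\cL_\Lambda\qquad\text{on }[\Lambda,\infty).\label{req}
\end{gather}
\end{proposition}

\begin{proof}
Take as norm the sum of the supremum and $L^1$ norms of $\rho$ and of $d\mapsto\|\iota(d)\|_{\rm TV}$. The right-hand sides are locally Lipschitz in this norm. Picard iteration gives a unique maximal solution, continuous in $p$, which can be continued while its norm is bounded. Treating the linear terms as integrating factors shows that it is nonnegative. The mass $m$ of $\rho_\Lambda$ satisfies $m'=(m-1)(\rho_\Lambda(\Lambda)+|\iota_\Lambda(\Lambda)|m)$, so $m=1$.

Given $j$, \eqref{Pi} is a Volterra equation for the laws $\cL_\Lambda$, which Picard iteration in total variation solves uniquely. We have
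\[
\partial_\Lambda\bE[e^{-tL_\Lambda}]=-\Psi_\Lambda\,\bE[e^{-tL_\Lambda}],\qquad \partial_\Lambda(u+\Psi_\Lambda)=-je^{-t\Lambda}\,\bE[e^{-tL_\Lambda}].
\]
Hence the right-hand side of \eqref{ansatz} solves the Laplace transform of \eqref{flowI}, with the correct initial value. Uniqueness for \eqref{flowI}, with $\rho_\Lambda(\Lambda)$ regarded as given, yields \eqref{ansatz}. In particular $\iota_\Lambda(\Lambda)=u\cL_\Lambda$, and \eqref{flowT} becomes \eqref{req}.

Suppose the solution exists on $[0,\Lambda_*)$ with $\Lambda_*<\infty$. As $u\le p$, \eqref{req} shows that $r$ is bounded there. Every T-block created after time $\Lambda_*/2$ is longer than $\Lambda_*$, so $u(\lambda)\ge r_\lambda((\Lambda_*,\infty))$ is bounded below as $\lambda\uparrow\Lambda_*$. Thus $\rho=r/u$ is bounded and the solution continues.
\end{proof}

So $d-\Lambda$ is exponential with rate $u(\Lambda)$, and $L_\Lambda$ is the length of an I-block about to be thermalised. Define
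\[
M(\Lambda)=\bE[L_\Lambda],\qquad W(\Lambda)=\Lambda+M(\Lambda),\qquad \mu(\Lambda)=\int\ell\,r_\Lambda(\ell)\,\dd\ell,\qquad A=\mu+uM+M'.
\]
By \eqref{Pi}, $W''=M''=jW$ with $M(0)=0$ and $M'(0)=1/x_0$. By \eqref{ansatz}, $\langle d\rangle=\Lambda+1/u$ and $\langle\ell^{\rm I}\rangle=M+M'/u$. Therefore
\begin{equation}\label{obs}
n_\Lambda=\frac uA,\qquad f_\Lambda=\frac\mu A,\qquad x_\Lambda=\frac{1+\Lambda u}{A-\mu}.
\end{equation}
All moments used below are finite by Gronwall's lemma, since $\bar\nu$ decays exponentially. We write $\bar r_\Lambda(z)=r_\Lambda((z,\infty))$, so that $\bar r_\Lambda(z)=u(\Lambda)$ for $0\le z\le\Lambda$.

\begin{lemma}\label{ident}
\begin{enumerate}
\item[(i)] $\mu'=-\Lambda j+u\mu+u^2M$, and $A(\Lambda)=A(0)\exp(\int_0^\Lambda u)\ge1/x_0$.
\item[(ii)] $\Lambda u\le\mu$, $M\le\Lambda A$ and $A-(1+A)\mu\le M'\le A$.
\item[(iii)] $\bE[(\lambda+L_\lambda)^2]\le2W(\lambda)^2$, and for $\Gamma\le\lambda$,
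\[
{\rm Var}(L_\lambda)\le2\lambda\big[W(\Gamma)W'(\Gamma)+W(\lambda)(W'(\lambda)-W'(\Gamma))\big].
\]
\item[(iv)] Let $\ell_1,\ell_2\sim\rho_\lambda$ and $L_\lambda$ be independent. For $\Gamma\le\Lambda\le z$,
\begin{equation}\label{tail}
\bar r_\Lambda(z)=\bar r_\Gamma(z)+\int_\Gamma^\Lambda Q_\lambda(z)\,\dd\lambda,\qquad Q_\lambda(z)=u(\lambda)^2\,\bP(\ell_1\le z<\ell_1+\ell_2+L_\lambda).
\end{equation}
In particular $\bar r_\Lambda(z)\le\bar r_z(z)=u(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating \eqref{req} gives the formula for $\mu'$, and (iv). Adding $(uM)'=-jM+uM'$ and $M''=j(\Lambda+M)$ to $\mu'$ gives $A'=uA$. For (ii), convexity gives $M\le\Lambda M'\le\Lambda A$, and so $uM\le\mu A$.

For (iii), $V={\rm Var}(L_\lambda)$ satisfies $V''=j(W^2+V)$, while $(W^2)''\ge2jW^2$. So $(W^2-V)''\ge j(W^2-V)$ with zero initial data, whence $V\le W^2$. Then $V(\lambda)\le\lambda V'(\lambda)\le2\lambda\int_0^\lambda WW''$, and we split this integral at $\Gamma$.
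\end{proof}

\subsection{Finite-scale criteria for the two phases}

Let $\cP_-$ be the set of $p$ for which $A(\Gamma)\mu(\Gamma)<1/16$ for some $\Gamma\ge0$. Let $\cP_+$ be the set of $p$ for which $z\,\bar r_\Gamma(z)M'(\Gamma)>512$ for some $\Gamma\ge0$ and $z\ge4\Gamma$. Both sets are open, since $u$, $j$ and $r$, and hence $M$, $M'$, $A$ and $\mu$, depend continuously on $p$.

\begin{lemma}\label{phases}
\begin{enumerate}
\item[(i)] If $A(\Gamma)\mu(\Gamma)<1/16$, then $A\mu<1/4$ on $[\Gamma,\infty)$ and $\int_\Gamma^\infty u\le2\mu(\Gamma)$. Moreover $f_\Lambda\to0$ and $x_\Lambda\to1/A(\infty)>0$.
\item[(ii)] If $p\in\cP_+$, then $f_\Lambda\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\Phi=\mu-\Lambda u=\int_\Lambda^\infty\bar r_\Lambda$ satisfies $\Phi'=-u(1-\mu-uM)$. As long as $A\mu\le1/4$ we have $\mu+uM\le1/2$, so that $\Phi(\Lambda)+\frac12\int_\Gamma^\Lambda u\le\Phi(\Gamma)$. Since $\Lambda u(\Lambda)\le\Gamma u(\Gamma)+\int_\Gamma^\Lambda u$, this gives $\mu(\Lambda)\le2\mu(\Gamma)$ and $A(\Lambda)\le A(\Gamma)e^{2\mu(\Gamma)}$. Thus $A\mu\le e^{1/8}/8<1/4$, and these bounds hold for all $\Lambda\ge\Gamma$. Now $u$ is monotone and integrable, so $\Lambda u\to0$, and $\Phi(\Lambda)\le\int_\Lambda^\infty u\to0$. Hence $\mu\to0$, and we conclude by \eqref{obs}.

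(ii) Take $\Gamma$ and $z$ as in the definition of $\cP_+$, and put $\kappa=W(z/2)/(2z)$. Then $\kappa\ge4$ because $x_0\le1/16$. Also $\kappa\ge M'(\Gamma)/8$ by convexity, so $\kappa zu(z)>64$.

Let $y\ge z$ and $\lambda\in[y/2,y]$. Convexity gives $W(\lambda)\ge2\kappa y$. By Lemma \ref{ident}(iii) and the Paley--Zygmund inequality, $\bP(\lambda+L_\lambda>\kappa y)\ge1/8$. As $\ell_2\ge\lambda$, we get $Q_\lambda(\kappa y)\ge u(y)(u(y)-\bar r_\lambda(\kappa y))_+/8$. By \eqref{tail},
\begin{equation}\label{grow}
u(\kappa y)\ge u(y)\big(1-e^{-yu(y)/16}\big).
\end{equation}
So $v_i=\kappa^iz\,u(\kappa^iz)$ satisfies $v_{i+1}\ge\kappa v_i\min(v_i,16)/32$, and by induction $v_{i+1}\ge2v_i$. Taking the product of the inequalities \eqref{grow} yields $u(\infty)>0$, so $A$ grows exponentially.

On the other hand, $(W'/W+u)'=-(W'/W)^2$, which forces $W'/W\to0$. So $uM+M'=e^{o(\Lambda)}$, and $f_\Lambda\to1$.
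\end{proof}

In particular $\cP_-$ and $\cP_+$ are disjoint. We call $p$ \emph{critical} if it lies in neither set.

\section{A recursion for the lengths of thermal blocks}\label{rec}

The following heuristic will be justified in Section \ref{secstep}. Suppose that $A$ is large and that the T-blocks at cutoff $\Gamma$ have lengths of order $s\gg\Gamma$. While the cutoff $\lambda$ passes through scale $s$, pairs of them merge at rate $u(\lambda)^2\approx\bar r_\Gamma(\lambda)^2$ into blocks of length about $A\lambda$. These new blocks form the next generation, which lives on the much larger scale $As$. If we write $\ph(z)=As\,\bar r_\Gamma(sz)$ and measure the new generation in units of $As/2$, then $\ph$ is replaced by
\begin{equation}\label{F}
F\ph(z)=\frac12\int_{z/2}^\infty\ph(y)^2\,\dd y .
\end{equation}
The function $\ph_*(z)=4e^{-z}$ is a fixpoint of $F$.

\subsection{The map $F$ and its linearisation}

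Let $\|\cdot\|$ be the norm of $L^1(0,\infty)$, and let $[h]=\sup_yy|h(y)|$. Let $\cK$ be the set of nonzero, nonnegative, nonincreasing functions in $L^1(0,\infty)$. For $\ph\in\cK$ we have $[\ph]\le\|\ph\|$. Define
\[
G_\psi h(z)=\int_{z/2}^\infty\psi(y)h(y)\,\dd y,\qquad G=G_{\ph_*},\qquad S_\sigma h(z)=\sigma h(\sigma z).
\]
Then $\|G_\psi h\|\le2[\psi]\,\|h\|$ and $F\ph-F\psi=\frac12G_{\ph+\psi}(\ph-\psi)$. So $F$ maps $\cK$ to itself and is Lipschitz on bounded sets. It commutes with the isometries $S_\sigma$, and $F(c\ph)=c^2F\ph$.

For $\ph,\psi\in\cK$ and $0<\varepsilon\le1/2$, comparing $\ph(y)$ with its averages over $[(1-\varepsilon)y,y]$ and $[y,(1+\varepsilon)y]$ gives
\[
[\ph-\psi]\le\varepsilon^{-1}\|\ph-\psi\|+\sup_yy\big(\psi((1-\varepsilon)y)-\psi((1+\varepsilon)y)\big).
\]
Hence $[\ph-\psi]\to0$ when $\ph\to\psi$ in $\cK$ and $\psi$ is continuous. Moreover,
\begin{equation}\label{half}
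[\ph-\ph_*]\le C\|\ph-\ph_*\|^{1/2}\qquad\text{if }\ph\in\cK\text{ and }\|\ph-\ph_*\|\le1 .
\end{equation}

\begin{lemma}\label{lin}
There are bounded linear functionals $\pi_0,\pi_1$ on $L^1(0,\infty)$, with $\pi_0(\ph_*)=1$ and $\pi_0\circ G=2\pi_0$, such that
\[
\big\|G^nh-2^n\pi_0(h)\ph_*-\pi_1(h)(1-z)\ph_*\big\|\le C2^{-n}\|h\|,\qquad n\ge0 .
\]
\end{lemma}

\begin{proof}
Let $E_1,E_2,\ldots$ be independent standard exponential variables, and write $h=\ph_*g$. Then $Gh=2\ph_*Pg$, where $Pg(z)=\bE[g((z+E_1)/2)]$. We have
\[
|Pg(z)|\le\|h\|e^{z/2},\qquad (Pg)'(z)=Pg(z)-g(z/2).
\]
It follows that $\gamma=P^3g$ is of class $C^2$, and that $\gamma$, $\gamma'$ and $\gamma''$ are bounded by $C\|h\|e^{z/4}$.

Put $Z_n=\sum_{i\le n}2^{-i}E_i$ and $Z=Z_\infty$. Then $P^n\gamma(z)=\bE[\gamma(Z_n+2^{-n}z)]$. Also $Z=Z_n+2^{-n}Z'$, where $Z'$ is a copy of $Z$ independent of $Z_n$, and $\bE[Z']=1$. Taylor expansion at $Z_n$ gives
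\[
P^n\gamma(z)=\bE[\gamma(Z)]+2^{-n}(z-1)\bE[\gamma'(Z)]+O\big(4^{-n}(1+z)^2e^{z/4}\|h\|\big).
\]
Multiplying by $2^{n+3}\ph_*$ gives the estimate, with $\pi_0(h)=\bE[\gamma(Z)]$ and $\pi_1(h)=-8\,\bE[\gamma'(Z)]$. The two identities follow from it and from $G\ph_*=2\ph_*$.
\end{proof}

\subsection{First main result: uniqueness and attraction of the exponential fixpoint}

For $\ph\in\cK$, define the \emph{amplitude} and the distance of the shape from an exponential by
\[
\alpha(\ph)=\|\ph\|/4,\qquad\beta_0(\ph)=\inf_{\sigma>0}\|S_\sigma\ph/\alpha(\ph)-\ph_*\| .
\]

\begin{theorem}\label{fix}
\begin{enumerate}
\item[(i)] There are constants $\eta_0>0$, $\theta<1$ and $C$, and a function $\beta\ge\beta_0$ on $\cK$, with the following properties. The function $\beta$ is invariant under dilations and scalar multiples. On $\{\beta_0\le\eta_0\}$ it is a Lipschitz function of $\ph/\alpha(\ph)$, and
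\[
\beta\le C\beta_0,\qquad\beta(F\ph)\le\theta\beta(\ph),\qquad|\ln\alpha(F\ph)-2\ln\alpha(\ph)|\le C\beta_0(\ph).
\]
\item[(ii)] If $\psi\in\cK$ is bounded and log-concave, there are $q,\sigma>0$ such that $F^n(q\psi)\to S_\sigma\ph_*$ in $L^1$. The iterates are bounded by a fixed function $Ce^{-cz}$. In particular, the dilations of $\ph_*$ are the only bounded log-concave fixpoints of $F$ in $\cK$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By invariance, we may take $\ph=\ph_*+h$ with $\alpha(\ph)=1$ and $\|h\|\le2\beta_0(\ph)$. By \eqref{half}, $F\ph=\ph_*+Gh+O(\|h\|^{3/2})$. This gives the bound on $\alpha(F\ph)$. It also shows that $\ph\mapsto F\ph/\alpha(F\ph)$ is Lipschitz near the normalised exponentials, and that $F^n\ph=\ph_*+G^nh+O_n(\|h\|^{3/2})$. Since
\[
\ph_*+a\ph_*+b(1-z)\ph_*=(1+a)S_{1+b}\ph_*+O(a^2+b^2),
\]
Lemma \ref{lin} yields $\beta_0(F^n\ph)\le C2^{-n}\|h\|+O_n(\|h\|^{3/2})$. Fix $n$ large and then $\eta_0$ small, so that this is at most $\beta_0(\ph)/2$. Then $\beta(\ph)=\max_{0\le i<n}2^{i/n}\beta_0(F^i\ph)$ and $\theta=2^{-1/n}$ have the stated properties.

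(ii) The functions $\psi_n=F^n\psi$ are log-concave, because tail integrals of log-concave functions are log-concave \cite{Pre}. Put $h_n=-\psi_n'(0)/\psi_n(0)>0$ for $n\ge1$. By \eqref{F} and log-concavity,
\begin{equation}\label{haz}
\psi_{n+1}(0)=\frac{\psi_n(0)^2}{4h_{n+1}},\qquad\int_0^\infty\Big(\frac{\psi_n}{\psi_n(0)}\Big)^2=\frac1{2h_{n+1}},\qquad\frac{\psi_n(z)}{\psi_n(0)}\le e^{-h_nz}.
\end{equation}
The last two relations give $h_{n+1}\ge h_n$, and then the first gives $\psi_n(0)\le e^{C2^n}$.

Choose $\varepsilon>0$ with $\psi(3\varepsilon)>0$, and let $z_n=\varepsilon(2^n+2)$. Then $\psi_{n+1}(z_{n+1})\ge\frac\varepsilon2\psi_n(z_n)^2$, so $\psi_n(z_n)\ge e^{-C2^n}$. The third relation in \eqref{haz} now shows that $h_n$ is bounded. Let $\sigma$ be its limit. By \eqref{haz}, the nonnegative function $e^{-2h_nz}-(\psi_n/\psi_n(0))^2$ has integral tending to $0$. By dominated convergence, $\psi_n/\psi_n(0)\to e^{-\sigma z}$ in $L^1$.

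Finally, $c_n=\ln(\psi_n(0)/4\sigma)$ satisfies $c_{n+1}=2c_n+o(1)$, so $c_n=2^nc_*+o(1)$ for some $c_*\in\mathbb{R}$. As $F^n(q\psi)=q^{2^n}\psi_n$, the choice $q=e^{-c_*}$ proves the claim.
\end{proof}

\begin{remark}\label{power}
The non-integrable function $1/z$ is also a fixpoint of \eqref{F}. It corresponds to the critical flow \eqref{pred1} proposed in \cite{MHI}. The linearisation there multiplies $z^{-1-i\omega}$ by $2^{1+i\omega}/(1+i\omega)$, which has modulus greater than one whenever $|\omega|<\sqrt3$. The assumption of slow variation retains only $\omega=0$. This remark is not used in the proofs.
\end{remark}

\section{Critical behaviour of the flow}\label{crit}

\subsection{Second main result: the critical point and its neighbourhood}

We will see that $f_\Lambda/x_\Lambda^2$ stays between two positive constants on the critical flow. As in \cite{MHI}, the correlation length is the cutoff at which the flow departs from criticality. To be precise, for a large constant $B$ we set
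\[
\xi(p)=\inf\big\{\Lambda\ge0\colon f_\Lambda/x_\Lambda^2\notin[1/B,B]\big\}.
\]

\begin{theorem}\label{main}
For every $\nu$ as in Assumption {\rm(A)}, there are $x_*>0$ and $B_0<\infty$ such that, for each $x_0\le x_*$, there is $p_c\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] As $\Lambda\to\infty$, $f_\Lambda\to0$ if $p\le p_c$, and $f_\Lambda\to1$ if $p>p_c$. If $p<p_c$, then $x_\Lambda$ has a limit $x_\infty(p)>0$.
\item[(ii)] If $p=p_c$, then
\[
x_\Lambda\sim\frac{\ln\ln\Lambda}{4\ln\Lambda},\qquad f_\Lambda\asymp x_\Lambda^2 .
\]
There are scales $s_{k-1}\ll\Gamma_k\ll s_k$, with $s_{k+1}/s_k\sim2k$, such that the length of a T-block at cutoff $\Gamma_k$, divided by $s_k$, converges in law to a standard exponential variable. Uniformly in $\Lambda\in[\Gamma_k,\Gamma_{k+1}]$,
\[
\frac{\Lambda n_\Lambda}{x_\Lambda^2}=\frac{4\Lambda}{s_k}\,e^{-\Lambda/s_k}+o(1)\qquad\text{as }k\to\infty .
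\]
\item[(iii)] Let $\delta=|p-p_c|$. As $p\uparrow p_c$,
\[
x_\infty(p)\sim\frac1{4\log_2(1/\delta)} .
\]
For each $B\ge B_0$, as $p\to p_c$ from either side,
\[
\ln\xi(p)\sim\log_2(1/\delta)\,\ln\ln(1/\delta).
\]
\end{enumerate}
\end{theorem}

By (ii), $n_{2\Lambda}/n_\Lambda\to e^{-z}$ along $\Lambda=zs_k$, for every $z>0$. So the critical density of thermal blocks is not a power law, even up to a slowly varying factor.

The proof has four steps. We show that one generation of the flow is close to $F$ (Section \ref{secstep}), and that every critical flow converges to $\ph_*$ (Section \ref{seccrit}). We then estimate the difference between two flows (Section \ref{secdiff}), and show that it doubles in each generation (Section \ref{secdep}).

\subsection{One generation of the flow}\label{secstep}

\begin{definition}
A \emph{frame} is a pair $(\Gamma,s)$ with $\Gamma\ge0$ and $s>0$. With $A=A(\Gamma)$, its \emph{profile} is $\ph(z)=As\,\bar r_\Gamma(sz)$. The frame is \emph{$K$-regular} if
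\[
\Gamma\le A^{-1/4}s\qquad\text{and}\qquad\|\ph\|_*:=\ph(0)+\int_0^\infty z\ph(z)\,\dd z\le K .
\]
A \emph{successor} is a frame $(\Gamma_+,s_+)$ with $\frac12A^{3/5}\le\Gamma_+/s\le2A^{3/5}$ and $s_+=\sigma As/2$, where $\frac12\le\sigma\le2$. We write $\ph_+$ for its profile and $A_+=A(\Gamma_+)$.
\end{definition}

Note that $\|\ph\|=A\mu(\Gamma)\le\|\ph\|_*$ and $(1+z^2)\ph(z)\le2\|\ph\|_*$.

In statements about a $K$-regular frame, $A$ is assumed to exceed a constant depending only on $K$. This holds when $x_0$ is small, as $A\ge1/x_0$. The constants $C$ and $O(\cdot)$ depend only on $K$. The term $o(1)$ tends to $0$ as $A\to\infty$, uniformly for fixed $K$, and for functions it refers to the $L^1$ norm. Changing the unit of length does not affect $A$, so in proofs we may take $s=1$.

\begin{proposition}\label{step}
Let $(\Gamma,s)$ be $K$-regular, with successor $(\Gamma_+,s_+)$. Then
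\begin{gather}
\ph_+=S_\sigma F\ph+o(1),\qquad A_+=A+\|\ph\|+o(1),\label{step1}\\
\ph_+(0)\le\frac\sigma2\int\ph^2+o(1),\qquad\|\ph_+\|_*\le18\int(1+y^2)\ph^2+o(1).\label{step2}
\end{gather}
In particular, the successor is $C$-regular. For $\lambda\in[\Gamma,\Gamma_+]$, in units in which $s=1$,
\begin{gather}
0\le Au(\lambda)-\ph(\lambda)\le\frac CA,\qquad\mu(\lambda)\le\frac CA,\qquad |A(\lambda)-A|+|M'(\lambda)-A|\le C,\label{win1}\\
\bE|L_\lambda-A\lambda|\le CA^{7/8}(1+\lambda).\label{win2}
\end{gather}
\end{proposition}

\begin{proof}
We have $u\le u(\Gamma)\le K/A$ and $Q_\lambda\le u(\lambda)^2$. As long as $\int_\Gamma^\lambda u\le(K+1)/A$, equation \eqref{tail} gives
\[
0\le u(\lambda)-\ph(\lambda)/A\le\int_\Gamma^\lambda u^2\le K(K+1)/A^2 .
\]
Then $\int_\Gamma^\lambda u\le K/A+C\Gamma_+/A^2<(K+1)/A$. So these bounds hold on all of $[\Gamma,\Gamma_+]$. Since $\int_0^\Gamma\ph$ and $\int_{\Gamma_+}^\infty\ph$ are $o(1)$, we get $\int_\Gamma^{\Gamma_+}u=(\|\ph\|+o(1))/A$. The formula for $A_+$ follows from Lemma \ref{ident}(i). The same bounds give
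\begin{equation}\label{Usq}
(1+\lambda)u(\lambda)\le\frac CA,\qquad\int_\Gamma^{\Gamma_+}(1+\lambda^2)\,\big|A^2u^2-\ph^2\big|\,\dd\lambda\le\frac{C\Gamma_+}A+\frac{C\Gamma_+^3}{A^2}=o(1).
\end{equation}

From $\mu'\le u\mu+Cu^2A\lambda$ we obtain $\mu\le C/A$, and Lemma \ref{ident}(ii) completes \eqref{win1}. Next, $|M(\lambda)-A\lambda|\le A\Gamma+C\lambda$, and Lemma \ref{ident}(iii) gives ${\rm Var}(L_\lambda)\le C\lambda(A^2\Gamma+A\lambda)$. As $\Gamma\le A^{-1/4}$, this proves \eqref{win2}.

Now split
\begin{equation}\label{split}
Q_\lambda(z)=u^2\,\bP(L_\lambda>z)+Q^1_\lambda(z),\qquad Q^1_\lambda(z)=u^2\,\bP(L_\lambda\le z<L_\lambda+\ell_1+\ell_2)-u\,\bar r_\lambda(z).
\end{equation}
Then $\|Q^1_\lambda\|\le3u\mu$, and therefore
\[
\int_\Gamma^{\Gamma_+}\big\|Q_\lambda-u^2\one_{(0,A\lambda)}\big\|\,\dd\lambda\le\int_\Gamma^{\Gamma_+}\big(3u\mu+u^2\,\bE|L_\lambda-A\lambda|\big)\,\dd\lambda\le CA^{-9/8}.
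\]
Also $\int_{\Gamma_+}^\infty\bar r_\Gamma\le K/(A\Gamma_+)$. By \eqref{tail} and \eqref{Usq},
\begin{equation}\label{newgen}
\bar r_{\Gamma_+}(z)=A^{-2}\int_{z/A}^\infty\ph^2
\end{equation}
up to an error of norm $o(1)/A$ on $(\Gamma_+,\infty)$. Moreover,
\[
u(\Gamma_+)\le\frac{2K}{A\Gamma_+^2}+\int_\Gamma^{\Gamma_+}u^2\le A^{-2}\Big(\int\ph^2+o(1)\Big).
\]
So both sides of \eqref{newgen} have norm $o(1)/A$ on $(0,\Gamma_+)$. Rescaling gives the first claims in \eqref{step1} and \eqref{step2}.

Finally, let $\mu_2(\lambda)=\int\ell^2r_\lambda(\ell)\,\dd\ell$. By \eqref{req} and Lemma \ref{ident}(iii),
\[
\mu_2'\le6u\mu_2+3u^2\,\bE[L_\lambda^2]\le6u\mu_2+9A^2\lambda^2u^2 .
\]
As $\mu_2(\Gamma)\le2K/A$, \eqref{Usq} gives $\mu_2(\Gamma_+)\le9\int y^2\ph^2+o(1)$. The identity $\int z\ph_+=A_+\mu_2(\Gamma_+)/(\sigma A)$ completes \eqref{step2}.
\end{proof}

Fix $H=2000$ and $K_0=600H^2$. We call a frame \emph{centred} if $\|\ph/\alpha(\ph)-\ph_*\|=\beta_0(\ph)$.

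\begin{lemma}\label{iter}
There are absolute constants $\eta_1>0$ and $C_0$ such that the following holds for any $K$-regular frame. Write $\alpha=\alpha(\ph)$ and $b=\|\ph/\alpha-\ph_*\|$.
\begin{enumerate}
\item[(i)] If $\alpha<1/H$, then $p\in\cP_-$. If $\alpha>H$ and $b\le1/4$, then $p\in\cP_+$.
\item[(ii)] If $\alpha\ge1/K$ and $b\le\eta_1$, there is a centred successor with $\Gamma_+=A^{3/5}s$ and
\[
\beta(\ph_+)\le\theta\beta(\ph)+o(1),\qquad|\sigma-1|+|\ln\alpha(\ph_+)-2\ln\alpha|\le C_0b+o(1).
\]
\item[(iii)] If $K=K_0$, $\alpha\le H$ and $\alpha b\le1/144$, then every successor is $K_0$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim holds because $A\mu(\Gamma)=4\alpha$. For the second, $\ph(1)\ge\int_1^2\ph\ge\alpha(0.9-b)>1024$ and $M'(\Gamma)\ge A/2$. So we may take $z=s$ in the definition of $\cP_+$.

(ii) For $\sigma=1$, \eqref{step1} shows that $\ph_+/\alpha(\ph_+)$ is within $O(b)+o(1)$ of $\ph_*$, with an absolute constant. Now $\|S_\sigma\ph_*-\ph_*\|\ge c\min(|\sigma-1|,1)$. So the infimum defining $\beta_0(\ph_+)$ is attained at some $\sigma=1+O(b)+o(1)$, which we use. The other bounds follow from \eqref{step1} and Theorem \ref{fix}(i).

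(iii) Since $(1+y^2)\ph_*(y)\le4$, we have $\int(1+y^2)\ph^2\le16\alpha^2+2K_0\alpha b$. By \eqref{step2}, $\|\ph_+\|_*\le288H^2+K_0/4+o(1)\le K_0$.
\end{proof}

\subsection{Convergence of critical flows}\label{seccrit}

By Theorem \ref{fix}(ii), there are $q_*,s_0>0$ such that the iterates $\psi_k=F^k\psi_0$ of $\psi_0(z)=q_*s_0\bar\nu(s_0z)$ converge to $\ph_*$. The frame $(\Gamma_0,s_0)$ with $\Gamma_0=0$ has profile $\ph_0=c\psi_0$, where $c=pA(0)/q_*$.

Taking $\Gamma=0$ in the definitions of $\cP_\pm$, we find constants $q_1,q_2>0$, depending only on $\nu$, such that
\begin{equation}\label{ends}
(0,q_1x_0]\subset\cP_-,\qquad[q_2x_0,\infty)\subset\cP_+ .
\end{equation}
So for critical $p$, the constant $c$ lies in a compact subset of $(0,\infty)$ that depends only on $\nu$.

\begin{proposition}\label{critflow}
Let $\eta>0$. There are $k_0$ and $x_*>0$, depending on $\eta$ and $\nu$, such that the following holds if $x_0\le x_*$ and $p$ is critical. There are frames $(\Gamma_k,s_k)$, $k\ge0$, with profiles $\ph_k$ and $A_k=A(\Gamma_k)$, satisfying $\Gamma_{k+1}=A_k^{3/5}s_k$ and $s_{k+1}=\sigma_kA_ks_k/2$, such that:
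\begin{enumerate}
\item[(i)] for $k<k_0$, they are regular with a constant depending only on $\nu$ and $k_0$, and $\ph_k=c^{2^k}\psi_k+o(1)$ as $x_0\to0$;
\item[(ii)] for $k\ge k_0$, they are $K_0$-regular, and $\|\ph_k-\ph_*\|+|\sigma_{k-1}-1|\le\eta$;
\item[(iii)] as $k\to\infty$, $\ph_k\to\ph_*$ in $L^1$, $\sigma_k\to1$ and $A_{k+1}-A_k\to4$.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose $\eta'>0$ small, then $k_0$ large, then $x_*$ small. Write $\alpha_k=\alpha(\ph_k)$. Take $\sigma_k=1$ for $k<k_0-1$. Then (i) follows by iterating Proposition \ref{step}.

From step $k_0-1$ on, we use the centred successors of Lemma \ref{iter}(ii). As $\psi_k\to\ph_*$, we have $\beta(\ph_{k_0})\le\eta'$. Since $p$ is critical, Lemma \ref{iter}(i) forces $\alpha_{k_0}\in[1/H,H]$. By dominated convergence, $\int(1+y^2)\psi_k^2\to12$. So \eqref{step2} and (i) give
\begin{equation}\label{entry}
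\|\ph_{k_0}\|_*\le18\,c^{2^{k_0}}\int(1+y^2)\psi_{k_0-1}^2+o(1)\le250\,\alpha_{k_0}\le K_0 .
\end{equation}

Suppose that frame $k\ge k_0$ is centred and $K_0$-regular, with $\alpha_k\in[1/H,H]$ and $\beta(\ph_k)\le\eta'$. By Lemma \ref{iter}, frame $k+1$ has the same properties, where the bounds on $\alpha_{k+1}$ again follow from criticality. By \eqref{step1}, $A_{k+1}-A_k=4\alpha_k+o(1)\ge2/H$. So $A_k\to\infty$, and the error terms $o(1)$ tend to zero as $k\to\infty$. Lemma \ref{iter}(ii) then gives $\beta(\ph_k)\to0$ and $\sigma_k\to1$.

The numbers $\varepsilon_k=\ln\alpha_{k+1}-2\ln\alpha_k$ are $O(\eta')$ and tend to $0$. As $\ln\alpha_k$ is bounded, $\ln\alpha_k=-\sum_{i\ge0}2^{-i-1}\varepsilon_{k+i}$. This proves (ii) and (iii).
\end{proof}

\subsection{Comparison of two flows}\label{secdiff}

The errors in Proposition \ref{step} are much larger than the differences that we need to follow, so we prove a Lipschitz version of it. Consider two parameters $p$ and $\tilde p$, with the same $\nu$ and $x_0$. Tildes refer to the second flow and $\Delta$ denotes differences, as in $\Delta u=\tilde u-u$. Put $I(\Lambda)=\int_0^\Lambda|\Delta u|$. For a frame $(\Gamma,s)$, with $A=A(\Gamma)$ taken from the first flow, define
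\begin{gather*}
\ph^\circ(z)=\tfrac12As\,(\bar r_\Gamma+\bar{\tilde r}_\Gamma)(sz),\qquad e(z)=As\,\Delta\bar r_\Gamma(sz)\,\one_{\{sz>\Gamma\}},\\
T=\int_{\sqrt A}^\infty|e|,\qquad R=T+\sqrt A\,I(\Gamma).
\end{gather*}
The remainder $R$ records the differences on scales far above and far below $s$.

\begin{proposition}\label{diff}
Suppose that $(\Gamma,s)$ is $K$-regular for both flows, that $(\Gamma_+,s_+)$ is a successor for both, and that $1/4\le W'/\tilde W'\le4$ on $[0,\Gamma_+]$. Then
\[
\|e_+-S_\sigma G_{\ph^\circ}e\|\le R+o(1)(\|e\|+R),\qquad R_+\le R+o(1)(\|e\|+R).
\]
\end{proposition}

\begin{proof}
Take $s=1$. By \eqref{win1}, the ratio $\tilde A/A$ is bounded above and below. So the bounds on $u$ and $\mu$ in the proof of Proposition \ref{step} hold for both flows.

\emph{Step 1: the I-blocks.} Let $w(\lambda)=\int|\bP(L_\lambda>z)-\bP(\tilde L_\lambda>z)|\,\dd z$ be the Wasserstein distance between $L_\lambda$ and $\tilde L_\lambda$. Generate the jumps of both processes from one Poisson process by inverting the tails $\bar\Pi_t$. This gives $w(\lambda)\le\int_0^\lambda\|\Delta\bar\Pi_t\|\,\dd t$. By \eqref{Pi},
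\[
\Delta\bar\Pi_t(z)=\int_0^t\Delta j(\lambda)\,\bP(\lambda+L_\lambda>z)\,\dd\lambda+\int_0^t\tilde j(\lambda)\,\Delta\bP(\lambda+L_\lambda>z)\,\dd\lambda .
\]
Integrate the first term by parts. Since $\bP(\lambda+L_\lambda>z)$ increases in $\lambda$ and has integral $W(\lambda)$ in $z$, we obtain
\[
w(\lambda)\le\int_0^\lambda\Big(|\Delta u(t)|W(t)+\int_0^t|\Delta u|\,W'+\int_0^t\tilde j\,w\Big)\dd t .
\]
As $\tilde W''=\tilde j\tilde W$, the function $\hat w=4\tilde WI$ satisfies
\[
\hat w'(t)=4|\Delta u(t)|\tilde W(t)+4\int_0^t|\Delta u|\,\tilde W'+\int_0^t\tilde j\,\hat w .
\]
By Gronwall's lemma, $w\le\hat w$. In particular $w(\lambda)\le CA\lambda I(\lambda)$ on $[\Gamma,\Gamma_+]$.

\emph{Step 2: the creation term.} Let $Y(\lambda)=\int_\lambda^\infty|\Delta\bar r_\lambda|$, so that $\|\Delta\bar r_\lambda\|=\lambda|\Delta u|+Y$ and $\|e\|=AY(\Gamma)$. Extend tails by zero to the negative half-line. In \eqref{split} we then have $Q^1=\overline{r*r}*\cL-u\bar r$. With $\varrho=r+\tilde r$,
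\[
\Delta(\overline{r*r})=\Delta u\cdot\bar\varrho+\Delta\bar r*\varrho .
\]
The function $\overline{r*r}$ has total variation $2u^2$, so $\|\overline{r*r}*\Delta\cL\|\le2u^2w$. Using $\lambda(u+\tilde u)\le\mu+\tilde\mu$, we get
\[
\|\Delta Q^1_\lambda\|\le C\big((\mu+\tilde\mu)|\Delta u|+(u+\tilde u)Y+u^2w\big).
\]
Write $\Delta Q_\lambda=\Delta(u^2)\one_{(0,A\lambda)}+\cE_\lambda$. By \eqref{split}, \eqref{win2}, \eqref{Usq} and Step 1,
\[
\|\cE_\lambda\|\le|\Delta(u^2)|\,\bE|L_\lambda-A\lambda|+\tilde u^2w+\|\Delta Q^1_\lambda\|\le CA^{-1/8}|\Delta u|+C(u+\tilde u)(Y+I).
\]

\emph{Step 3: closing the estimates.} In the following, integrals and suprema are over $[\Gamma,\Gamma_+]$. Put
\[
J=\int|\Delta u|,\qquad J_1=\int|\Delta u-\Delta\bar r_\Gamma|,\qquad Y_*=\sup Y,\qquad\cE=\int\|\cE_\lambda\|\,\dd\lambda .
\]
By Step 2 and \eqref{tail},
\begin{align*}
\cE&\le CA^{-1/8}J+CA^{-1}(Y_*+I(\Gamma)),& J&\le Y(\Gamma)+J_1,\\
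J_1&\le\Gamma_+\int|\Delta(u^2)|+\cE\le CA^{-2/5}J+\cE,& Y_*&\le Y(\Gamma)+CJ+\cE .
\end{align*}
For large $A$, these imply
\begin{equation}\label{closed}
J\le\frac CA\big(\|e\|+I(\Gamma)\big),\qquad\cE+J_1\le\frac{o(1)}A(\|e\|+R).
\end{equation}
For $z>\Gamma_+$, equation \eqref{tail} gives
\[
\Delta\bar r_{\Gamma_+}(z)=\Delta\bar r_\Gamma(z)+\int(u+\tilde u)\,\Delta u\,\one_{\{A\lambda>z\}}\,\dd\lambda+\int\cE_\lambda(z)\,\dd\lambda .
\]
The first term has norm at most $T/A$ on $(\Gamma_+,\infty)$, and the last has norm at most $\cE$. We modify the middle term in three ways.
\begin{itemize}
\item Replacing $\Delta u$ by $e/A$ costs at most $CJ_1$ in $L^1$.
\item Replacing $u+\tilde u$ by $2\ph^\circ/A$ costs at most $C\Gamma_+\|e\|/A^2$, by \eqref{win1}.
\item Extending the integral to $\lambda\in(0,\infty)$ costs at most $C\|e\|/(A\Gamma_+)$.
\end{itemize}
The result is $2A^{-2}\int_{z/A}^\infty\ph^\circ e$, whose norm on $(0,\Gamma_+)$ is at most $C\Gamma_+\|e\|/A^2$. Rescaling and \eqref{closed} give
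\[
\|e_+-S_\sigma G_{\ph^\circ}e\|\le T+o(1)(\|e\|+R).
\]
Since $\ph^\circ(y)\le C/y^2$, the norm of $S_\sigma G_{\ph^\circ}e$ on $(\sqrt{A_+},\infty)$ is $o(1)\|e\|$. So $T_+\le T+o(1)(\|e\|+R)$. Together with $I(\Gamma_+)=I(\Gamma)+J$ and \eqref{closed}, this gives the bound on $R_+$.
\end{proof}

\subsection{Departure from criticality and the proof of Theorem \ref{main}}\label{secdep}

Let $\eta$ and $a$ be sufficiently small absolute constants. Let $k_0$ and $x_*$ be as in Proposition \ref{critflow}, where we decrease $x_*$ when necessary. Fix $x_0\le x_*$ and a critical $p$, with its frames $(\Gamma_k,s_k)$. By Proposition \ref{critflow}(iii),
\begin{equation}\label{scales}
A_k\sim4k,\qquad s_{k+1}/s_k\sim2k,\qquad\ln\Gamma_k\sim\ln s_k\sim k\ln k .
\end{equation}
Let $\tilde p=(1+\tau)p$ with $0<|\tau|\le x_0$. We follow the second flow in the frames of the first, and denote its profiles by $\tilde\ph_k$.

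\begin{proposition}\label{depart}
There is an integer $N=N(\tau)$ such that the frames $k_0\le k\le N$ are $K_0$-regular for the second flow. As $\tau\to0$, we have $N\sim\log_2(1/|\tau|)$, $\tilde A(\Gamma_N)\sim A_N$ and
\[
\tilde\ph_N=\big(1+{\rm sgn}(\tau)\,a_N\big)\ph_*+O(a^{3/2})+o(1),
\]
where $a\le a_N\le3a$ and the implied constant is absolute.
\end{proposition}

\begin{proof}
\emph{The first $k_0$ generations.} Here $o(1)$ refers to $x_0\to0$. Proposition \ref{step} applies to both flows. It gives $\tilde\ph_k=\ph_k+o(1)$ for $k\le k_0$, and $\tilde W'/W'=1+o(1)$ on $[0,\Gamma_{k_0}]$. As in \eqref{entry}, frame $k_0$ is $K_0$-regular for the second flow.

We have $e_0=\tau\ph_0$ and $R_0=o(1)|\tau|$. For $k<k_0$, $\ph_k^\circ=c^{2^k}\psi_k+o(1)$ in $L^1$, and hence in $[\,\cdot\,]$. Since $G_\psi\psi=2F\psi$, Proposition \ref{diff} gives by induction
\begin{equation}\label{start}
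e_{k_0}=2^{k_0}\tau\,(\ph_{k_0}+o(1)),\qquad R_{k_0}=o(1)|\tau| .
\end{equation}

\emph{Later generations.} By Lemma \ref{lin}, $|h|_\perp=\sup_{i\ge0}\|G^ih\|$ is a norm on $\ker\pi_0$ equivalent to $\|\cdot\|$, and $|Gh|_\perp\le|h|_\perp$. Put
\[
a_k={\rm sgn}(\tau)\,\pi_0(e_k),\qquad t_k=R_k/a_k,\qquad v_k=|e_k-\pi_0(e_k)\ph_*|_\perp/a_k,
\]
and $N=\min\{k\ge k_0\colon a_k\ge a\}$. By \eqref{start}, $a_{k_0}\asymp|\tau|$, and $t_{k_0}+v_{k_0}\le C\eta+o(1)$. We show by induction that, for $k\le N$, frame $k$ is $K_0$-regular for both flows and $t_k+v_k$ is smaller than any prescribed absolute constant, provided that $\eta$, $a$ and $x_*$ are small enough.

Assume this up to some $k<N$. Then $\|e_k\|\le Ca_k$. By Lemma \ref{ident}(i),
\begin{equation}\label{Aratio}
\big|\ln(\tilde A(\Gamma_k)/A_k)\big|\le|\tau|+I(\Gamma_k)\le|\tau|+R_k/\sqrt{A_k}.
\end{equation}
So $\tilde\ph_k$ is close to $\ph_*$, and frame $k+1$ is a successor for both flows. It is $K_0$-regular for both, by Lemma \ref{iter}(iii). By \eqref{win1} and \eqref{Aratio}, applied in each generation so far, $1/4\le W'/\tilde W'\le4$ on $[0,\Gamma_{k+1}]$. Thus Proposition \ref{diff} applies.

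We have $\|\ph_k^\circ-\ph_*\|\le\|\ph_k-\ph_*\|+\|e_k\|+C\Gamma_k/s_k$, which bounds $[\ph_k^\circ-\ph_*]$ by \eqref{half}. Also $\|S_\sigma Gh-Gh\|\le C|\sigma-1|\,\|h\|$, because $\|S_\sigma\one_{(0,2y)}-\one_{(0,2y)}\|\le C|\sigma-1|y$. Hence
\[
\|e_{k+1}-Ge_k\|\le C(t_k+\varepsilon_k)a_k,\qquad R_{k+1}\le R_k+C\varepsilon_ka_k,\qquad\text{where }\varepsilon_k=\varepsilon_k^0+a_k^{1/2}.
\]
Here $\varepsilon_k^0$ does not depend on $\tau$, is uniformly small when $\eta$ and $x_*$ are small, and tends to $0$ as $k\to\infty$. Applying $\pi_0$ and the complementary projection gives
\begin{equation}\label{cone}
\frac{a_{k+1}}{a_k}=2+O(t_k+\varepsilon_k),\qquad t_{k+1}\le\tfrac23t_k+C\varepsilon_k,\qquad v_{k+1}\le\tfrac23v_k+C(t_k+\varepsilon_k).
\end{equation}
This closes the induction, and shows that $3/2\le a_{k+1}/a_k\le3$.

\emph{The exit time.} It follows that $N$ is finite, that $a\le a_N\le3a$, and that $N\to\infty$ as $\tau\to0$. As $a_k$ grows geometrically, $\sum_{k<N}\varepsilon_k=o(N)$, and then $\sum_{k<N}t_k=o(N)$ by \eqref{cone}. So $\ln(a_N/a_{k_0})=N\ln2+o(N)$, which gives $N\sim\log_2(1/|\tau|)$.

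By \eqref{cone}, $v_N\le Ca^{1/2}+o(1)$ as $\tau\to0$. By \eqref{Aratio}, $\tilde A(\Gamma_N)\sim A_N$. Therefore $\tilde\ph_N=\ph_N+e_N+o(1)$, which has the stated form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the notation above. By Proposition \ref{depart},
\[
\ln\alpha(\tilde\ph_N)={\rm sgn}(\tau)\,a_N+O(a^{3/2})+o(1),\qquad\beta(\tilde\ph_N)=O(a^{3/2})+o(1).
\]
Fix $i\ge1$, and continue the second flow from frame $N$ through $i$ centred successors of its own. Lemma \ref{iter}(ii) applies with $K$ depending on $i$, because $\tilde A(\Gamma_N)\to\infty$ as $\tau\to0$. We reach a frame with cutoff $\tilde\Gamma$ and a profile $\tilde\ph$ satisfying
\begin{equation}\label{exit}
{\rm sgn}(\tau)\ln\alpha(\tilde\ph)=2^i\big(a_N+O(a^{3/2})\big)+o(1)\ge2^{i-1}a,\qquad\beta(\tilde\ph)\le\tfrac14,
\end{equation}
for all small $\tau$. By \eqref{step1} and \eqref{scales},
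\begin{equation}\label{exit2}
\tilde A(\tilde\Gamma)\sim4N,\qquad\ln\tilde\Gamma\sim N\ln N .
\end{equation}

(i) Take $i$ with $2^{i-1}a>\ln H$. By \eqref{exit} and Lemma \ref{iter}(i), $\tilde p\in\cP_+$ for small $\tau>0$, and $\tilde p\in\cP_-$ for small $\tau<0$. So each critical parameter is isolated, with $\cP_-$ immediately to its left and $\cP_+$ immediately to its right.

The sets $\cP_\pm$ are open and disjoint. By \eqref{ends} and connectedness, the critical set is nonempty and compact, and therefore finite. An interval between two consecutive critical parameters would meet both $\cP_+$ and $\cP_-$ and be covered by them, which is impossible. So there is exactly one critical parameter $p_c$, with $\cP_-=(0,p_c)$ and $\cP_+=(p_c,\infty)$. Lemma \ref{phases} gives (i) for $p\ne p_c$. The case $p=p_c$ is contained in (ii).

(ii) Let $p=p_c$ and $\Lambda\in[\Gamma_k,\Gamma_{k+1}]$. By \eqref{win1} and criticality, $A(\Lambda)=A_k+O(1)$ and $1/16\le A\mu\le C$. By \eqref{obs}, \eqref{scales} and $\Lambda u\le\mu$, we get $x_\Lambda\sim1/(4k)$ and $f_\Lambda\asymp x_\Lambda^2$. Moreover $\ln\Lambda\sim k\ln k$, so $k\sim\ln\Lambda/\ln\ln\Lambda$.

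With $z=\Lambda/s_k$, equations \eqref{obs} and \eqref{win1} give $\Lambda n_\Lambda/x_\Lambda^2=z\ph_k(z)+o(1)$ uniformly, and $[\ph_k-\ph_*]\to0$ by \eqref{half}. In particular $\ph_k(z)\to4e^{-z}$ for $z>0$. By \eqref{step2}, $\limsup\ph_k(0)\le\frac12\int\ph_*^2=4$, so $\ph_k(0)\to4$. At cutoff $\Gamma_k$, we therefore have $\bP(\ell>s_kz)=\ph_k(z)/\ph_k(0)\to e^{-z}$.

(iii) We have $\delta=|\tau|p_c$, so $N\sim\log_2(1/\delta)$. For $\tau<0$, Lemma \ref{phases}(i) applies at $\tilde\Gamma$ and gives $\tilde A(\infty)\sim\tilde A(\tilde\Gamma)$. By \eqref{exit2}, $x_\infty(\tilde p)\sim1/(4N)$.

It remains to consider $\xi$. By \eqref{obs}, $A\mu/2\le f_\Lambda/x_\Lambda^2\le A\mu$ whenever $\mu$ is small. On $[0,\Gamma_N]$, \eqref{win1} bounds $\tilde A\tilde\mu$ above by a constant depending only on $\nu$. Also $\tilde A\tilde\mu\ge1/16$ there. Otherwise Lemma \ref{phases}(i) would give $\|\tilde\ph_N\|<1/4$, whereas $\|\tilde\ph_N\|$ is close to $4$. So $\xi(\tilde p)\ge\Gamma_N$ if $B\ge B_0(\nu)$.

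Conversely, choose $i$ large in terms of $B$. By \eqref{exit}, the value $4\alpha(\tilde\ph)$ of $\tilde A\tilde\mu$ at $\tilde\Gamma$ is then less than $1/B$ or greater than $2B$. So $\xi(\tilde p)\le\tilde\Gamma$. By \eqref{scales} and \eqref{exit2},
\[
\ln\xi(\tilde p)\sim N\ln N\sim\log_2(1/\delta)\,\ln\ln(1/\delta).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} P.~M. Bleher and Ya.~G. Sinai. Investigation of the critical point in models of the type of Dyson's hierarchical models. \emph{Comm. Math. Phys.}, 33:23--42, 1973.

\bibitem{DH} W.~De Roeck and F.~Huveneers. Stability and instability towards delocalization in many-body localization systems. \emph{Phys. Rev. B}, 95:155129, 2017.

\bibitem{DGPSV} P.~T. Dumitrescu, A.~Goremykina, S.~A. Parameswaran, M.~Serbyn and R.~Vasseur. Kosterlitz--Thouless scaling at many-body localization phase transitions. \emph{Phys. Rev. B}, 99:094205, 2019.

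\bibitem{FMRT} A.~Faggionato, F.~Martinelli, C.~Roberto and C.~Toninelli. Universality in one-dimensional hierarchical coalescence processes. \emph{Ann. Probab.}, 40:1377--1435, 2012.

\bibitem{Fis} D.~S. Fisher. Critical behavior of random transverse-field Ising spin chains. \emph{Phys. Rev. B}, 51:6411--6461, 1995.

\bibitem{GM} T.~Gallay and A.~Mielke. Convergence results for a coarsening model using global linearization. \emph{J. Nonlinear Sci.}, 13:311--346, 2003.

\bibitem{GVS} A.~Goremykina, R.~Vasseur and M.~Serbyn. Analytically solvable renormalization group for the many-body localization transition. \emph{Phys. Rev. Lett.}, 122:040601, 2019.

\bibitem{Huse} D.~A. Huse. Strong-randomness renormalization groups. arXiv:2304.08572, 2023.

\bibitem{Huv} F.~Huveneers. Many-body localization: an introduction for mathematicians. arXiv:2609.39462, 2026.

\bibitem{Imb} J.~Z. Imbrie. On many-body localization for quantum spin chains. \emph{J. Stat. Phys.}, 163:998--1048, 2016.

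\bibitem{MNP} G.~Menon, B.~Niethammer and R.~L. Pego. Dynamics and self-similarity in min-driven clustering. \emph{Trans. Amer. Math. Soc.}, 362:6591--6618, 2010.

\bibitem{MH} A.~Morningstar and D.~A. Huse. Renormalization-group study of the many-body localization transition in one dimension. \emph{Phys. Rev. B}, 99:224205, 2019.

\bibitem{MHI} A.~Morningstar, D.~A. Huse and J.~Z. Imbrie. Many-body localization near the critical point. \emph{Phys. Rev. B}, 102:125134, 2020.

\bibitem{PVP} A.~C. Potter, R.~Vasseur and S.~A. Parameswaran. Universal properties of many-body delocalization transitions. \emph{Phys. Rev. X}, 5:031033, 2015.

\bibitem{Pre} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem{SKVG} Z.~D. Shi, V.~Khemani, R.~Vasseur and S.~Gopalakrishnan. Many body localization transition with correlated disorder. arXiv:2204.06017, 2022.

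\bibitem{THMD} T.~Thiery, F.~Huveneers, M.~M\"uller and W.~De Roeck. Many-body delocalization as a quantum avalanche. \emph{Phys. Rev. Lett.}, 121:140601, 2018.

\bibitem{VHA} R.~Vosk, D.~A. Huse and E.~Altman. Theory of the many-body localization transition in one-dimensional systems. \emph{Phys. Rev. X}, 5:031032, 2015.

\bibitem{ZZDH} L.~Zhang, B.~Zhao, T.~Devakul and D.~A. Huse. Many-body localization phase transition: a simplified strong-randomness approximate renormalization group. \emph{Phys. Rev. B}, 93:224201, 2016.

\end{thebibliography}

\end{document}
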